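\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathcal P}
\renewcommand\S{\mathcal S}
\newcommand\PP{\mathscr P\mathcal P}
\newcommand\B{\mathcal B}
\newcommand\PB{\mathcal P\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\TL{\mathcal T\!\mathcal L}
\newcommand\oa{\circledast}
\newcommand\Th{\Theta}
\newcommand\La{\Lambda}
\newcommand\pa{\partial}
\newcommand\rank{\operatorname{rank}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
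\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Involutions of arbitrarily twisted diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify all twistings of the partition, planar partition, partial Brauer, Motzkin, Brauer and Temperley--Lieb monoids. When the monoid $S$ is not commutative, each twisting is uniquely the sum of a coboundary and an integer multiple of one basic twisting. From this we obtain an explicit list of the star-regular and regular star-monoid structures on every twisted product $M\times_\Th^qS$, with no assumption on the twisting $\Th$, the commutative monoid $M$ or the parameter $q$. For non-commutative $S$ we also list all involutions, for every twisting when $q$ is cancellable, and for every $M$ and $q$ when $\Th$ is the float-counting or rank-based twisting. East and Azeef Muhammed gave such classifications for these two twistings with $M=\Z$ and $q=1$.

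\medskip\noindent
\emph{Keywords}: Twistings, monoid cohomology, diagram monoids, involutions, star-regular monoids, regular star-monoids.

\medskip\noindent
MSC: 20M10, 20M17, 20M20, 20M50.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

A \emph{twisting} of a monoid $S$ is a $2$-cocycle $\Th:S\times S\to\N$. Given an element $q$ of a commutative monoid $M$, it deforms the direct product $M\times S$ into a \emph{twisted product} $M\times_\Th^qS$ \cite{EGAR}. The guiding example is the twisting $\Phi$ of a diagram monoid that counts the components discarded when two diagrams are multiplied. It underlies Wilcox's treatment of diagram algebras \cite{Wilcox}, and yields the classical twisted diagram monoids over $\N$ and $\Z$; see for example \cite{ER,KV}. A second, rank-based twisting $\Psi$ was found in \cite{EGAR}, and representations of twisted products are studied in \cite{FST}.

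East and Azeef Muhammed \cite{EA} recently classified the involutions of six families of diagram monoids: $\P_n$, $\PP_n$, $\PB_n$, $\M_n$, $\B_n$ and $\TL_n$. They also decided which involutions give star-regular monoids in the sense of Drazin \cite{Drazin}, and which give regular star-monoids in the sense of Nordahl and Scheiblich \cite{NS}. For twisted products satisfying a unitality assumption, they reduced the same questions to systems of functional equations. They solved these completely for $\Z\times_\Phi^1S$ and $\Z\times_\Psi^1S$, while for general $M$ and $q$ they analysed the involutions that leave the first coordinate unchanged. The two twistings behave quite differently: $\Z\times_\Psi^1S$ always admits a regular star-monoid structure, whereas $\Z\times_\Phi^1S$ almost never does.

In this paper we let all three of $\Th$, $M$ and $q$ vary. For a non-commutative monoid $S$ from any of the six families, our main results are as follows.
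\begin{enumerate}[label=\textup{(\Roman*)}]
\item There is a twisting $\La$, equal to $\Phi$ unless $S=\TL_n$, such that every twisting is uniquely of the form $\lambda\La+\pa f$, with $\lambda\in\Z$ and $f:S\to\Z$. In fact, $H^2(S,A)\cong A$ for every abelian group $A$ (Theorem \ref{thm:H2}).
\item We list the involutions of $M\times_\Th^qS$ for every $\Th$ when $q$ is cancellable (Theorem \ref{thm:canc}), which covers $\N$ and all abelian groups. For $\Phi$ and $\Psi$ we list them for every $M$ and $q$ (Theorems \ref{thm:Phi} and \ref{thm:Psi}).
\item We list the star-regular and regular star-monoid structures on $M\times_\Th^qS$ for every $\Th$, $M$ and $q$ (Theorems \ref{thm:unit} and \ref{thm:nonunit}).
\end{enumerate}
Proposition \ref{prop:comm} extends (III) to the commutative diagram monoids. The integer $\lambda$ explains the contrast between $\Phi$ and $\Psi$: the monoid $\Z\times_\Th^1S$ has a regular star-monoid structure precisely when $\lambda=0$. We also find twistings, of all six families, whose products are star-regular for \emph{every} regular $M$ and \emph{every} $q$.

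One case is not given in closed form, namely that of involutions that are not star-regular, when $\Th$ is arbitrary and $q$ is not cancellable. Theorem \ref{thm:pure} still applies there, but Example \ref{eg:wild} shows that the rigidity seen in (II) can fail completely.

Our proof of (I) passes to the minimal ideal. This is a familiar strategy in the (co)homology of finite monoids, and the homology of completely simple semigroups themselves is known; see \cite{Steinberg,Sweeney}. The work here lies in showing that only one parameter survives the action of the whole diagram monoid.

Section \ref{sect:prelim} fixes notation and states what we use from \cite{EA}. Section \ref{sect:tw} classifies twistings, along with certain associated gradings. Section \ref{sect:gen} removes the unitality assumption from the general results of \cite{EA} for monoids with trivial centre. These ingredients are combined in Sections \ref{sect:inv} and \ref{sect:reg}, which contain (II) and (III).

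\section{Preliminaries}\label{sect:prelim}

We review involutions (Section \ref{subsect:S}), twisted products (Section \ref{subsect:T}) and diagram monoids (Section \ref{subsect:D}), and then introduce some counting functions (Section \ref{subsect:C}).

\subsection{Semigroups and involutions}\label{subsect:S}

An \emph{involution} of a semigroup $S$ is an anti-automorphism $\tau$ with $\tau^2=\mathrm{id}$. We call $S$ \emph{$\tau$-regular} if each $a\in S$ has an inverse $a^+$ for which $aa^+$ and $a^+a$ are fixed by $\tau$. This \emph{Moore--Penrose inverse} is unique. For its existence it suffices to have $a=aba$ with $ab$ and $ba$ fixed, as then $a^+=bab$. If $a=a(a\tau)a$ for all $a$, then $S$ is a \emph{regular $\tau$-semigroup}, and $a^+=a\tau$. A \emph{$\tau$-projection} is an idempotent fixed by $\tau$.

Throughout, $M$ is an additive commutative monoid with group of units $G_M$. If $M$ is regular, then each $i\in M$ has a unique inverse $-i$. Thus, for an involution ${}^\circ$, the monoid $M$ is $\circ$-regular precisely when it is regular and ${}^\circ$ fixes its idempotents. It is a regular $\circ$-monoid precisely when it is regular and $i^\circ=-i$ for all $i$.

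\subsection{Twisted products}\label{subsect:T}

Let $S$ be a monoid and $A$ an abelian group. A \emph{cocycle} is a map $\sigma:S\times S\to A$ with
\[
\sigma(a,b)+\sigma(ab,c)=\sigma(a,bc)+\sigma(b,c)\qquad\text{for all $a,b,c\in S$.}
\]
Both sides are denoted $\sigma(a,b,c)$. Each $f:S\to A$ has a \emph{coboundary} $\pa f(a,b)=f(a)+f(b)-f(ab)$, which is a cocycle, and $H^2(S,A)$ is the group of cocycles modulo coboundaries. For an integer-valued function $\varphi$ and $x\in A$, we write $\varphi x$ for the function with values $\varphi(\cdot)x$.

A \emph{twisting} is an integer cocycle $\Th$ with values in $\N=\{0,1,2,\ldots\}$. For $q\in M$, the \emph{twisted product} $M\times_\Th^qS$ is the set $M\times S$ under
\[
(i,a)(j,b)=(i+j+\Th(a,b)q,ab).
\]
An involution $\tau$ of $S$ gives another twisting $\Th^\tau(a,b)=\Th(b\tau,a\tau)$.

\subsection{Diagram monoids}\label{subsect:D}

The elements of $\P_n$ are the set partitions of $\{1,\ldots,n\}\cup\{1',\ldots,n'\}$, drawn on an upper and a lower row. To form $ab$, one stacks $a$ above $b$, identifying the adjacent rows, and reads off the connected components on the two outer rows. The number of \emph{floating} components, those confined to the middle row, is $\Phi(a,b)$. The submonoids $\PP_n$, $\PB_n$ and $\B_n$ consist of the partitions that are planar, have blocks of size at most $2$, and have blocks of size exactly $2$, respectively. Also $\M_n=\PB_n\cap\PP_n$ and $\TL_n=\B_n\cap\PP_n$. The group of units is trivial in the three planar monoids, and is the symmetric group $\S_n$ in the others.

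A block is \emph{upper}, \emph{lower} or a \emph{transversal} according as it meets only the upper row, only the lower row, or both. A \emph{hook} is an upper or lower block of size $2$. A block \emph{encloses} the other vertices lying between two of its own in the same row. The number of transversals of $a$ is $\rank(a)$, and $\Psi=\pa(n-\rank)$. Both $\Phi$ and $\Psi$ are twistings \cite{EGAR}.

We write $s_i$ for the transposition $(i,i+1)$. The partition $e_i$ has blocks $\{i,i+1\}$ and $\{i',(i+1)'\}$, the partition $h_i$ has their union as a block, and $t_i$ has blocks $\{i\}$ and $\{i'\}$. All unlisted blocks have the form $\{j,j'\}$. Interchanging the rows gives the involution $\iota:a\mapsto a^*$, and rotation through $180^\circ$ gives the involution $\rho$.

We call $S$ a \emph{generic diagram monoid} if it is one of $\P_n$, $\PP_n$, $\PB_n$, $\M_n$ $(n\geq2)$ or $\B_n$, $\TL_n$ $(n\geq3)$. These are exactly the non-commutative members of the six families.

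\begin{thm}[{see \cite[Section 3]{EA}}]\label{thm:EA}
Let $S$ be a generic diagram monoid.
\begin{enumerate}
\item The centre of $S$ is $\{1\}$.
\item The involutions of $S$ are $\iota$ and $\rho$ if $S$ is planar. Otherwise they are the maps $\iota_g:a\mapsto ga^*g$, for $g\in\S_n$ with $g^2=1$. Each involution $\tau$ satisfies $\Phi^\tau=\Phi$ and preserves rank, so $\Psi^\tau=\Psi$.
\item $S$ is a regular $\tau$-monoid precisely when $\tau=\iota$ or $(S,\tau)=(\TL_3,\rho)$. The only other cases in which $S$ is $\tau$-regular are $(S,\tau)=(\B_n,\iota_g)$ for a transposition $g$.
\end{enumerate}
\end{thm}

\subsection{Counting functions}\label{subsect:C}

Let $S$ be a generic diagram monoid. Put $d=2$ for $\B_n$ and $\TL_n$, and $d=1$ otherwise, and define
\[
\kappa(a)=(n-\rank(a))/d,\qquad\text{so that}\qquad\Psi=d\,\pa\kappa.
\]
If $S\neq\TL_n$, let $u(a)$ and $\ell(a)$ be the numbers of upper and lower blocks of $a$, and put $\La=\Phi$.

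For $S=\TL_n$ we use the embedding $\TL_n\hookrightarrow\TL_{2m}\cong\PP_m$, where $m=\lceil n/2\rceil$. The first map adds a vertical string on the right if $n$ is odd. The isomorphism is the standard one, in which the strings trace the boundaries of thickened blocks \cite{HR}. We define $u$, $\ell$ and $\La$ on $\TL_n$ by restriction from $\PP_m$, noting that $\kappa$ also restricts to $\kappa$. Concretely, $u$ and $\ell$ count the upper and lower hooks with odd left endpoint, and $\La$ counts the floating loops with odd leftmost vertex.

In all cases $\La$ is a twisting and $u(a^*)=\ell(a)$. In the product $aa^*a$, each non-transversal of $a$ produces one floating component, so
\begin{equation}\label{eq:aa*a}
\La(a,a^*,a)=u(a)+\ell(a).
\end{equation}
We also define
\[
\Xi_1=\pa u-\La,\qquad\Xi_2=\pa\ell-\La\qquad\text{and}\qquad\Xi=\Xi_1+\Xi_2.
\]
On $\TL_n$ we put $\nu=u+\ell-\kappa$, so that $\nu(e_1)=1$ and $\nu(e_2)=-1$. On $\PB_n$ and $\M_n$ we let $\pi(a)\in\N$ be half the number of singleton blocks of $a$.

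The next proof is an Euler characteristic count, of the kind used for cobordisms (see for example \cite{AV}).

\begin{lemma}\label{lem:count}\leavevmode
\begin{enumerate}
\item $\Xi_1$ and $\Xi_2$ are twistings.
\item Wherever $\Psi$ vanishes, so do $\Phi$, $\La$, $\Xi$, $\pa u$ and $\pa\ell$.
\item On $\TL_n$ we have $\La\leq\Phi$ and $\pa\nu=2\La-\Phi$.
\item On $\PB_n$ and $\M_n$ we have $0\leq\pa\pi\leq\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b\in\P_n$. Form a bipartite multigraph on the blocks of $a$ and of $b$ that meet the middle row, with one edge for each middle vertex. It has $n$ edges and $\rank(a)+\ell(a)+\rank(b)+u(b)$ vertices. The numbers of its components that reach both outer rows, only the upper, only the lower, and neither are
\[
\rank(ab),\qquad u(ab)-u(a),\qquad\ell(ab)-\ell(b)\qquad\text{and}\qquad\Phi(a,b).
\]
Each component of the second or fourth kind contains an upper block of $b$. This says $\Xi_1\geq0$, and dually $\Xi_2\geq0$. If $\gamma\geq0$ is the cycle rank of the graph, then Euler's formula rearranges to
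\[
\Psi=\Xi_1+\Xi_2+\La+\gamma.
\]
This gives (i) and (ii) for $S\neq\TL_n$.

For $\TL_n$, apply the above in $\PP_m$ to obtain (i) and $\pa\kappa=\Xi_1+\Xi_2+\La+\gamma$. A floating loop is either the outer boundary of a thickened floating component, or the boundary of one of the $\gamma$ holes. So $\Phi=\La+\gamma$, and (ii) and (iii) follow.

In $\PB_n$, each component of a stacked pair is a path or a cycle. Each singleton of $ab$ accounts for one singleton of $a$ or $b$, and each floating path accounts for two. So $\pa\pi$ counts floating paths, giving (iv).
\end{proof}

We call $(S,\tau)$ \emph{exceptional} if $S=\TL_n$ with $n$ odd, and $\tau=\rho$. The endpoints of a Temperley--Lieb hook have opposite parity, so $\nu(a\rho)=(-1)^n\nu(a)$. Hence, by Theorem \ref{thm:EA}(ii) and Lemma \ref{lem:count}(iii),
\begin{equation}\label{eq:Latau}
\La^\tau=\La-\pa\nu=\Phi-\La\quad\text{if $(S,\tau)$ is exceptional,}\qquad\text{and}\qquad\La^\tau=\La\quad\text{otherwise.}
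\end{equation}

Finally, let $z=t_1\cdots t_n$ if $d=1$, and $z=e_{n-1}e_{n-3}\cdots$ if $d=2$. Then $z=z^*$ and $zSz=\{z\}$.

\section{Twistings of diagram monoids}\label{sect:tw}

Section \ref{subsect:H2} contains the classification of twistings. In Section \ref{subsect:gr} we find the functions that are additive wherever $\Psi$, $\Phi$ or $\Xi$ vanishes. Section \ref{subsect:flat} then identifies the twistings that allow star-regularity when $q$ is not a unit.

\subsection{The classification}\label{subsect:H2}

For a set $X$, let $\Z_0X$ be the group of formal integer combinations of elements of $X$ with coefficient sum $0$. Suppose $S$ is any monoid with an element $z$ such that $zSz=\{z\}$. Extending a cocycle $\sigma:S\times S\to A$ bilinearly, and then restricting, gives a form
\[
\beta_\sigma:\Z_0(zS)\times\Z_0(Sz)\to A.
\]

\begin{lemma}\label{lem:form}
With this notation:
\begin{enumerate}
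\item $\beta_\sigma(Xa,Y)=\beta_\sigma(X,aY)$ for all $a\in S$, $X\in\Z_0(zS)$ and $Y\in\Z_0(Sz)$,
\item $\sigma$ is a coboundary if and only if $\beta_\sigma=0$,
\item if $f:S\to A$ has $\pa f=0$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that a function of $(x,y)$ depending on only one variable induces the zero form.

(i). This follows from $\sigma(xa,y)-\sigma(x,ay)=\sigma(a,y)-\sigma(x,a)$.

(ii). For $x\in zS$ and $y\in Sz$ we have $\pa f(x,y)=f(x)+f(y)-f(z)$, so $\beta_{\pa f}=0$. Conversely, if $\beta_\sigma=0$, then $\sigma(za,bz)=\sigma(za,z)+\sigma(z,bz)-\sigma(z,z)$. Comparing two bracketings of $zabz$, we obtain
\begin{align*}
\sigma(a,b)+\sigma(z,ab,z)&=\sigma(z,a)+\sigma(b,z)+\sigma(za,bz)\\
&=\sigma(z,a,z)+\sigma(z,b,z)-\sigma(z,z).
\end{align*}
So $\sigma=\pa f$ for $f(a)=\sigma(z,a,z)-\sigma(z,z)$.

(iii). Apply the morphism $f$ to $z^2=z$, and then to $zaz=z$.
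\end{proof}

Now let $S$ be a generic diagram monoid, with $z$ as in Section \ref{subsect:C}. If $d=1$, put $m=2$ and $e=t_3\cdots t_n$. If $d=2$, let $m\in\{3,4\}$ have the parity of $n$, and put $e=e_{m+1}e_{m+3}\cdots e_{n-1}$. (Empty products equal $1$.) Then $eSe$ contains $z$, and is a copy of the degree-$m$ member of the same family. Call two elements of $Sz$ \emph{adjacent} if both lie in $aeSz$ for some $a\in S$.

\begin{lemma}\label{lem:conn}
The adjacency graph on $Sz$ is connected.
\end{lemma}

\begin{proof}
An element $y\in Sz$ is determined by its upper blocks.

\medskip\noindent{\bf Case 1.} Suppose $d=1$. If $y\neq z$, choose a non-singleton upper block $B$ of $y$, not enclosed by another block if $S$ is planar, and let $i=\min B$. Let $a\in S$ consist of the other upper blocks of $y$, the transversals $\{i,1'\}$ and $(B\setminus\{i\})\cup\{2'\}$, and lower singletons. Then $aeSz$ contains $y$, as well as the element obtained by splitting $\{i\}$ off $B$. Repeating this leads to $z$.

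\medskip\noindent{\bf Case 2.} Suppose $d=2$. Let $X$ be the set of $m$ upper vertices of two upper hooks of $y$ if $n$ is even, or of one upper hook and the transversal if $n$ is odd. Call $X$ \emph{admissible} if $S=\B_n$, or if no other hook encloses a vertex of $X$. For such $X$, let $a\in S$ have the other upper hooks of $y$ and the lower hooks of $e$, and join $X$ to $1',\ldots,m'$ in order. This shows that $y$ is adjacent to every element of $Sz$ obtained by re-pairing $X$.

Let $i<n$ be the least odd number, if any, for which $\{i,i+1\}$ is not a hook of $y$. If $n$ is odd and $i$ lies on a hook, then this hook and the transversal give an admissible set, and we re-pair so that $i$ lies on the transversal. In every case, the blocks containing $i$ and $i+1$ now give an admissible set, and we re-pair to create $\{i,i+1\}$. Repeating this leads to the element with upper hooks $\{1,2\},\{3,4\},\ldots$.
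\end{proof}

\begin{thm}\label{thm:H2}
Let $S$ be a generic diagram monoid, and $A$ an abelian group. Every cocycle $S\times S\to A$ equals $\La w+\pa f$ for unique $w\in A$ and $f:S\to A$. In particular, $H^2(S,A)\cong A$, and the twistings of $S$ are precisely the non-negative functions of the form
\[
\Th=\lambda\La+\pa f\qquad\text{with $\lambda\in\Z$ and $f:S\to\Z$.}
\]
\end{thm}

\begin{proof}
Let $\sigma$ be a cocycle, and write $\beta=\beta_\sigma$. By Lemma \ref{lem:conn}, $\Z_0(Sz)$ is spanned by the elements $aY$ with $a\in S$ and $Y\in\Z_0(eSz)$. Lemma \ref{lem:form}(i) gives $\beta(X,aY)=\beta(Xae,Y)$. Thus $\beta=0$ as soon as it vanishes on $\Z_0(zSe)\times\Z_0(eSz)$. We claim that there is an additive map $\varepsilon$ from cocycles to $A$ such that
\[
\varepsilon(\La w)=w\qquad\text{and}\qquad\varepsilon(\sigma)=0\ \Leftrightarrow\ \beta_\sigma=0.
\]

\noindent{\bf Case 1.} Suppose $S\neq\B_n$. Then $eSz=\{y_0,y_1\}$ and $zSe=\{x_0,x_1\}$, where $x_i=y_i^*$. Label these so that $y_0$ has the singleton $\{1\}$ if $d=1$, or the hook $\{1,2\}$ if $d=2$. Up to adding a constant to all entries, the matrix $(\La(x_i,y_j))$ is $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. So we may take $\varepsilon(\sigma)=\beta(x_0-x_1,y_0-y_1)$.

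\medskip\noindent{\bf Case 2.} Suppose $S=\B_n$. Now $eSz=\{y_0,y_1,y_2\}$, and with $x_i=y_i^*$ the matrix $(\La(x_i,y_j))$ is the identity matrix, up to a constant. Put $\varepsilon(\sigma)=\beta(x_0-x_1,y_0-y_2)$, so that $\varepsilon(\La w)=w$. The units $g\in\S_m$ induce all permutations of the $y_i$, and $\beta(Xg^{-1},gY)=\beta(X,Y)$. So for distinct $i,j,k$ we have $\beta(x_i-x_j,y_i-y_k)=\varepsilon(\sigma)$, and
\[
\beta(x_i-x_j,y_i-y_j)=\beta(x_i-x_j,y_i-y_k)+\beta(x_j-x_i,y_j-y_k)=2\varepsilon(\sigma).
\]
This proves the claim.

\medskip
By Lemma \ref{lem:form}(ii), $\sigma-\La w$ is a coboundary precisely when $w=\varepsilon(\sigma)$. Uniqueness of $f$ follows from Lemma \ref{lem:form}(iii).
\end{proof}

We call $\lambda$ the \emph{index} of $\Th$. Thus $\Psi$ has index $0$, and $\Xi_1$ and $\Xi_2$ have index $-1$. The index of $\Phi$ is $2$ for $\TL_n$, and $1$ otherwise.

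\subsection{Gradings}\label{subsect:gr}

We continue with a generic diagram monoid $S$ and an abelian group $A$. A \emph{$\Th$-grading} is a map $k:S\to A$ such that $k(ab)=k(a)+k(b)$ whenever $\Th(a,b)=0$. We call a product $a\cdot b$ \emph{free} if $\Psi(a,b)=0$, that is, if $\kappa(ab)=\kappa(a)+\kappa(b)$.

For $a,b\in\PB_n$, each middle vertex lying on transversals of both factors gives a transversal of $ab$. It follows that $a\cdot b$ is free precisely when each middle vertex lies on a transversal of at least one factor. In that case, the upper blocks of $ab$ are those of $a$ together with copies of those of $b$, and dually.

\begin{lemma}\label{lem:fact}
Let $S\subseteq\PB_n$ and $a\in S$. Let $U$ and $L$ be sets of upper and lower blocks of $a$, each covering $j$ vertices. If $S$ is planar, assume that $U$ contains every block enclosed by a member of $U$, and that $L$ contains every block enclosing a member of $L$. Then $a$ is a free product $b\cdot c$ in $S$, where $b$ has rank $n-j$, and its non-transversals are $U$ and a copy of $L$.
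\end{lemma}

\begin{proof}
Obtain $c$ from $a$ by deleting the vertices of $U$, and replacing the blocks of $L$ by transversals that join their vertices, in order, to $j$ new upper vertices. In the planar case, insert the new vertices consecutively just before the next transversal of $a$, or at the far right if there is none. Let $b$ have upper blocks $U$, a copy of $L$ at the positions of the new vertices, and transversals joining the remaining vertices in order. Then $a=b\cdot c$ freely. In the planar case, the assumptions on $U$ and $L$ ensure that $b$ and $c$ are planar.
\end{proof}

We define the \emph{basic functions} and \emph{test elements} of $S$ by the following table. Bracketed entries are included only for the degrees in the last column.
\[
\begin{array}{l|l|l|l}
S&\text{basic functions}&\text{test elements}&\text{degrees}\\\hline
\B_n&\kappa&e_1&\\
\P_n,\ \PP_n&\kappa,\ u,\ \ell,\ [\omega]&t_1,\ t_1h_1,\ h_1t_1,\ [h_1]&n=2\\
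\TL_n&\kappa,\ u,\ \ell,\ [\omega]&e_1,\ e_1e_2,\ e_2e_1,\ [e_2]&n\leq4\\
\PB_n,\ \M_n&\kappa,\ u,\ \ell,\ [\omega]&t_1,\ e_1t_1,\ t_1e_1,\ [e_1]&n\leq3
\end{array}
\]
In the last three rows, $\omega$ is respectively the indicator function of $\{h_1\}$, of $\{e_2\}$, and of the set of partitions having both an upper and a lower hook. For $\M_n$ with $n$ odd we add one more test element: the rank-$0$ projection $\zeta$ whose upper blocks are the sets $\{i,n+1-i\}$. Its indicator function $\chi$ is added to the basic functions.

\begin{prop}\label{prop:grPsi}
The $\Psi$-gradings $S\to A$ are the sums $\sum_\varphi\varphi x_\varphi$, where $\varphi$ runs over the basic functions and $x_\varphi\in A$. The coefficients are determined by the values on the test elements.
\end{prop}

\begin{proof}
We first check that the basic functions are $\Psi$-gradings. For $\kappa$ this is the definition, and for $u$ and $\ell$ it is Lemma \ref{lem:count}(ii). The elements $h_1\in\P_2$, $e_2\in\TL_3,\TL_4$ and $\zeta\in\M_n$ are unchanged by multiplication by units, and form free products only with units. None is a free product of two non-units. This is clear for $h_1$ and $e_2$. If $\zeta=b\cdot c$ were such a product, then the upper blocks of $b$ and the lower blocks of $c$ would each consist of the central singleton and some hooks, making $n=\kappa(b)+\kappa(c)$ even. So these indicator functions are gradings. For $\PB_n$ with $n\leq3$, at most one factor of a free product has hooks, which deals with the remaining $\omega$.

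The values of $\kappa,u,\ell$ on the first three test elements form the matrix $\left(\begin{smallmatrix}1&1&1\\1&1&0\\1&0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&1&1\\2&1&2\\2&2&1\end{smallmatrix}\right)$, and $\omega$ and $\chi$ extend it triangularly. So the matrix of basic functions against test elements has determinant $\pm1$, as it also does for $\B_n$. It remains to show that a $\Psi$-grading $k$ vanishing on the test elements is zero.

In the non-planar cases, $k$ restricts to a morphism on $\S_n$, which is zero since $s_1\cdot e_1=e_1$. So $k$ is constant on each double coset $\S_na\S_n$.

For $\TL_n$ and $\M_n$, the elements with $\kappa=1$ are the partitions $g_{i,j}$ $(1\leq i,j\leq n-d+1)$ whose unique upper and lower blocks begin at $i$ and $j'$. Whenever the indices are in range, we have equalities of free products
\[
g_{i,r+d}\cdot g_{r,j}=g_{i,r}\cdot g_{r+d,j}\qquad\text{and}\qquad g_{r,r+d}\cdot g_{r,j}=g_{r+d,r+d}\cdot g_{r,j}.
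\]
The first gives $k(g_{i,r+d})-k(g_{i,r})=k(g_{r+d,j})-k(g_{r,j})$ for all $i$ and $j$, and the second shows that this common difference is $0$. Hence
\begin{equation}\label{eq:modd}
k(g_{i,j})\text{ depends only on $i$ and $j$ modulo $d$.}
\end{equation}

\noindent{\bf Case 1.} Let $S=\B_n$ or $\TL_n$. This also covers $\PP_n\cong\TL_{2n}$. By Lemma \ref{lem:fact}, applied to an innermost upper hook and an outermost lower hook, it suffices by induction to treat elements with $\kappa=1$. In $\B_n$ these form the double coset of $e_1$. In $\TL_n$, by \eqref{eq:modd}, we only need $k(e_2)=0$. This is assumed for $n\leq4$, and follows from $g_{1,1}\cdot g_{4,4}=g_{1,4}\cdot g_{2,1}$ for $n\geq5$.

\medskip\noindent{\bf Case 2.} Let $S=\P_n$, and let $a$ be a non-unit. Shorten its upper row by deleting a singleton block or identifying two vertices in a common block. Then add a new upper vertex. Attach it to a lower block if there is one, and otherwise to a lower vertex detached from a transversal having at least two lower vertices. The resulting $c$ has rank $\rank(a)+1$, and $a=bc$ for an element $b$ of rank $n-1$ that undoes these two changes. So again it suffices to treat $\kappa=1$.

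The relevant double cosets are those of $t_1$, $t_1h_1$, $h_1t_1$, $h_1$ and, when $n\geq3$, the partition $h$ with blocks $\{1,2,1'\}$ and $\{3,2',3'\}$. There is nothing more to prove for $n=2$. For $n\geq3$, the free products $t_1\cdot h_2$ and $t_1h_1\cdot h_2t_3$ lie in the same double coset, so $k(h_1)=0$. Then $h\cdot h_1=h_1\cdot h_2$ gives $k(h)=0$.

\medskip\noindent{\bf Case 3.} Let $S=\PB_n$ or $\M_n$. By the remarks above, $k$ vanishes when $\kappa=1$. We claim that if $\kappa(a)=2$, then $k(a)$ depends only on which rows of $a$ have a hook. For $\PB_n$ this information determines the double coset. For $\M_n$, suppose $a'$ is obtained by sliding the upper end of a transversal of $a$ from $j$ to $\tilde\jmath$, past a neighbouring upper block. Then $g_{1,j}\cdot a=g_{1,\tilde\jmath}\cdot a'$ freely, so $k(a)=k(a')$. These moves and their duals prove the claim.

The four types are represented by $t_1\cdot t_2$, $e_1t_1$, $t_1e_1$ and $e_1$. We know that $k$ vanishes on the first three, and on the last if $n\leq3$. If $n\geq4$, apply Lemma \ref{lem:fact} to the two hooks of the free product $e_1t_1\cdot t_3e_3$. The new factors have the types of $e_1$ and $t_1t_2$, so $k(e_1)=0$.

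Now let $\kappa(a)\geq2$, and consider Lemma \ref{lem:fact} with $j=2$. A suitable $L$ always exists: take an outermost hook, or two singletons if there is no hook. For $U$ we can take two singletons, or a hook, which in the planar case must join consecutive vertices. So $U$ exists unless $S=\M_n$ and the upper row has exactly one singleton and no hook on consecutive vertices. This obstruction forces $\kappa(a)$ to be odd. By induction, $k(a)=0$ whenever $\kappa(a)$ is even.

If $\kappa(a)$ is odd and the upper vertex $j$ lies on a transversal, then $t_j\cdot a$ is free, so $k(a)=k(t_ja)=0$. Finally, suppose $n$ is odd and $\rank(a)=0$. The obstruction now says that $a$ has the upper blocks of $\zeta$. So if $a\neq\zeta$, the lemma applies to $a$ or to $a^*$, and $a$ is a free product of two elements of positive rank. As $k(\zeta)=0$, we conclude that $k=0$.
\end{proof}

\begin{cor}\label{cor:gr}\leavevmode
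\begin{enumerate}
\item The $\Phi$-gradings $S\to A$ are the maps $\nu x$ for $\TL_n$, and the maps $\pi x$ for $\PB_n$ and $\M_n$, where $x\in A$. For $\P_n$, $\PP_n$ and $\B_n$ the only one is $0$.
\item The $\Xi$-gradings $S\to A$ are the maps $(u-\ell)x$, where $x\in A$.
\end{enumerate}
\end{cor}

\begin{proof}
The listed maps are gradings by Lemma \ref{lem:count}, noting that $\pa(u-\ell)=\Xi_1-\Xi_2$. By the same lemma, every $\Phi$- or $\Xi$-grading $k$ is a $\Psi$-grading. So it is enough to compare values on test elements.

(i). If $p^2=p$ and $\Phi(p,p)=0$, then $k(p)=0$. In $\P_n$ and $\PP_n$ this applies to $h_1$, $t_1h_1$ and $h_1t_1$, and then $\Phi(t_1,h_1)=0$ gives $k(t_1)=0$. In $\B_n$ and $\TL_n$ it applies to $e_1e_2$ and $e_2e_1$. This settles $\B_n$, as $\kappa(e_1e_2)=1$. In $\TL_n$ we also have $k(e_1)+k(e_2)=k(e_1e_2)=0$, so $k=\nu\,k(e_1)$.

In $\PB_n$ and $\M_n$, subtract $\pi\,k(t_1)$ to assume that $k(t_1)=0$, and hence $k(t_1t_2)=0$. No floating components occur in $t_1\cdot e_1t_1=t_1t_2=t_1e_1\cdot t_1$ or in $e_1\cdot t_1$. So $k$ vanishes on $e_1t_1$, $t_1e_1$ and $e_1$. Thus $k=0$, or else $k$ is a multiple of $\chi$. In the latter case, $\Phi(t_1,\zeta)=0$ and $t_1\zeta\neq\zeta$ give $k(\zeta)=0$.

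(ii). By \eqref{eq:aa*a} we have $\Xi(a,a^*,a)=0$, so $\Xi(a,a^*)=\Xi(aa^*,a)=0$. Hence $k(a^*)=-k(a)$, and $k$ vanishes on $\iota$-projections. All test elements are $\iota$-projections, apart from one pair $a,a^*$ with $u(a)-\ell(a)=1$ when $S\neq\B_n$.
\end{proof}

\subsection{Flat twistings}\label{subsect:flat}

If $S$ is $\tau$-regular, we call a twisting $\Th$ \emph{$\tau$-flat} if $\Th(a,a^+,a)=0$ for all $a\in S$. By Theorem \ref{thm:EA}(iii) there are three situations to consider.

\begin{thm}\label{thm:flat}
Let $S$ be a generic diagram monoid.
\begin{enumerate}
\item The $\iota$-flat twistings of $S$ are the maps $\alpha\Xi_1+\beta\Xi_2$, for $\alpha,\beta\in\N$. (For $\B_n$ we have $\Xi_1=\Xi_2$.)
\item The $\rho$-flat twistings of $\TL_3$ are the maps $\alpha\La+\beta(\Phi-\La)$, for $\alpha,\beta\in\N$.
\item If $g$ is a transposition, then the only $\iota_g$-flat twisting of $\B_n$ is $0$.
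\end{enumerate}
\end{thm}

\begin{proof}
Write $\Th=\lambda\La+\pa f$.

(i). By \eqref{eq:aa*a}, flatness means that $f(a)+f(a^*)=-\lambda(u(a)+\ell(a))$ for all $a$. This holds for the listed twistings. Conversely, it gives $\Th+\Th^\iota=-\lambda\Xi$, so $\Th$ vanishes wherever $\Xi$ does. The same is then true of $\Th+\lambda\Xi_2=\pa(f+\lambda\ell)$. By Corollary \ref{cor:gr}(ii), $f+\lambda\ell=\alpha(u-\ell)$ for some $\alpha\in\Z$. So $\Th=\alpha\Xi_1+\beta\Xi_2$, where $\beta=-\lambda-\alpha$.

If $S\neq\B_n$, then $(\Xi_1,\Xi_2)$ takes the value $(1,0)$: at $(h_1,t_1)$ for $\P_n$ and $\PP_n$, at $(e_2,e_1)$ for $\TL_n$, and at $(e_1,t_1)$ for $\PB_n$ and $\M_n$. It takes the value $(0,1)$ at the reversed pairs. So $\alpha,\beta\geq0$. For $\B_n$ we can take $\alpha=0$, and use $\Xi_2(e_1,e_2)=1$.

(ii). Here $\rho$ swaps $e_1$ and $e_2$, and fixes the other three elements. As noted in \cite[Lemma 6.1]{EA}, no loops arise in any product $a(a\rho)a$. So flatness means $f(a)+f(a\rho)=0$, that is, $f$ is an integer multiple of $\nu$. By Lemma \ref{lem:count}(iii), this says that $\Th=\alpha\La+\beta(\Phi-\La)$ for integers $\alpha$ and $\beta$, and these equal $\Th(e_1,e_1)$ and $\Th(e_2,e_2)$.

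(iii). By symmetry, take $g=s_1$. For a unit $a$ we have $a^+=a^{-1}$, so flatness gives $f(a)+f(a^{-1})=0$. Then $\Th(a,b)+\Th(a^{-1},ab)=0$ for all $b$, whence $\Th(a,b)=0$, and dually $\Th(b,a)=0$. So $f$ is a morphism on $\S_n$, and hence zero there, and $f(b)$ depends only on $\rank(b)$.

Each $\iota_g$-projection $p$ has $\Th(p,p)=0$, so $f(p)=-\lambda\Phi(p,p)$. The projections $e_1$ and $e_2s_1$ have equal rank, but $\Phi(p,p)$ is $1$ for the first and $0$ for the second. Therefore $\lambda=0$, and $f(b)=f(bb^+)=0$ for all $b$.
\end{proof}

\begin{rem}
On $\TL_n$ we have $\Xi=\pa\kappa-\Phi$, which penalises zigzags rather than loops. This is closely related to the renormalisation used by Alqady and Stroi\'nski \cite{AS} to study the crystal limit of the Temperley--Lieb category.
\end{rem}

\section{Involutions of twisted products}\label{sect:gen}

In this section $S$ is any monoid with trivial centre, $\Th$ is any twisting, and $T=M\times_\Th^qS$. When $\Th$ is unital, meaning that it vanishes whenever an argument is a unit, the next two results are contained in \cite[Sections 4 and 5]{EA}. We need them without that assumption.

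\begin{thm}\label{thm:pure}\leavevmode
\begin{enumerate}
\item Every involution of $T$ is \emph{pure}: for some involution $\tau$ of $S$, it maps each $M\times\{a\}$ onto $M\times\{a\tau\}$.
\item $T$ is a monoid if and only if $\Th(1,1)q\in G_M$. This holds whenever $T$ is regular.
\item If $T$ is a monoid, then its involutions are the maps $(i,a)^\oa=(i^\circ+k_a,a\tau)$, where ${}^\circ$ and $\tau$ are involutions of $M$ and $S$, and $k:S\to G_M:a\mapsto k_a$ satisfies, for all $a,b\in S$,
\begin{enumerate}[label=\textup{\textsf{(I\arabic*)}},ref=\textup{\textsf{(I\arabic*)}}]
\item\label{I1} $k_a^\circ+k_{a\tau}=0$,
\item\label{I2} $\pa k(a,b)+\Th^\tau(a,b)q=\Th(a,b)q^\circ$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Put $c=\Th(1,1)$. The cocycle identity gives $\Th(1,a)=c=\Th(a,1)$ for all $a$. As $S$ has trivial centre, the centre of $T$ is therefore $Z=M\times\{1\}$.

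(i). We have $(j,1)(i,a)=(i,1)(j,a)$. So $x,y\in T$ have the same second coordinate if and only if $Zx\cap Zy\neq\varnothing$. Every involution preserves this relation, and so induces an involution of $S$.

(ii). An identity element must be central, and $(j,1)$ is an identity precisely when $j+cq=0$. If $(0,1)$ is regular, then $j+2cq=0$ for some $j$.

(iii). The map $i\mapsto(i-cq,1)$ is an isomorphism $M\to Z$, through which $M$ acts on $T$ by $i\cdot(j,a)=(i+j,a)$. An involution ${}^\oa$ restricts to $Z$, so there is an involution ${}^\circ$ of $M$ with $(i\cdot x)^\oa=i^\circ\cdot x^\oa$. Writing $(0,a)^\oa=(k_a,a\tau)$ gives the stated formula. A map of this form is self-inverse precisely when \ref{I1} holds, and this forces $k_a\in G_M$. Comparing $((0,a)(0,b))^\oa$ with $(0,b)^\oa(0,a)^\oa$ shows that it reverses products precisely when \ref{I2} holds.
\end{proof}

\begin{thm}\label{thm:crit}
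Suppose $T$ is a monoid, and let ${}^\oa$ be as in Theorem \ref{thm:pure}(iii).
\begin{enumerate}
\item $T$ is $\oa$-regular if and only if $S$ is $\tau$-regular, $M$ is $\circ$-regular, and $\Th(a,a^+,a)q\in G_M$ for all $a\in S$.
\item $T$ is a regular $\oa$-monoid if and only if $S$ is a regular $\tau$-monoid, $M$ is a regular $\circ$-monoid, and $k_a+\Th(a,a\tau,a)q=0$ for all $a\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Suppose $T$ is $\oa$-regular. Projecting onto $S$ shows that $S$ is $\tau$-regular, and that $(i,a)^+$ has second coordinate $a^+$. In particular, $Z\cong M$ is closed under Moore--Penrose inversion, so $M$ is $\circ$-regular. The equation $(0,a)(j,a^+)(0,a)=(0,a)$ gives the last condition.

Conversely, let $x=(0,a)$ and $y=(-\Th(a,a^+,a)q,a^+)$, so that $xyx=x$. Put $p=aa^+$. Since $\Th(a,a^+)\leq\Th(a,a^+,a)$, the idempotent $xy$ lies in $G_M\times\{p\}$, and hence so does $(xy)^\oa$. Any idempotent $(j,p)$ in this set satisfies $j+\Th(p,p)q=0$, so there is only one. Thus $xy$ is fixed by ${}^\oa$, and dually so is $yx$. For $i\in M$, put $X=i\cdot x$ and $Y=(-i)\cdot y$. Then $XYX=X$, and $XY$ and $YX$ are fixed because $i-i$ is. So $X=(i,a)$ has a Moore--Penrose inverse.

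(ii). We have $(i,a)(i,a)^\oa(i,a)=(2i+i^\circ+k_a+\Th(a,a\tau,a)q,\ a(a\tau)a)$. Compare this with $(i,a)$, first for $i=0$ and then in general.
\end{proof}

\section{Twisted diagram monoids}\label{sect:inv}

Throughout this section $S$ is a generic diagram monoid, so Section \ref{sect:gen} applies by Theorem \ref{thm:EA}(i). We treat arbitrary twistings in Section \ref{subsect:arb}, and arbitrary parameters for $\Phi$ and $\Psi$ in Section \ref{subsect:PhiPsi}. Section \ref{subsect:eg} gives examples.

\subsection{Arbitrary twistings}\label{subsect:arb}

Let $\Th=\lambda\La+\pa f$ be a twisting. For an involution $\tau$ of $S$, put
\[
f_\tau(a)=\begin{cases}f(a\tau)-\lambda\nu(a)&\text{if $(S,\tau)$ is exceptional}\\f(a\tau)&\text{otherwise.}\end{cases}
\]
By \eqref{eq:Latau} we have $\Th^\tau=\lambda\La+\pa f_\tau$.

An element $q\in M$ is \emph{cancellable} if $i+q=j+q$ implies $i=j$. Inverting all cancellable elements gives a monoid $\widehat M\supseteq M$, in which the expressions below are evaluated. The next result does not assume that $T$ is a monoid.

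\begin{thm}\label{thm:canc}
Let $\Th=\lambda\La+\pa f$ be any twisting of $S$, and let $q\in M$ be cancellable. The involutions of $T=M\times_\Th^qS$ are the maps
\[
(i,a)^\oa=\big(i^\circ+f(a)q^\circ-f_\tau(a)q,\ a\tau\big),
\]
one for each pair of involutions ${}^\circ$ of $M$ and $\tau$ of $S$ such that
\begin{enumerate}
\item $\lambda q^\circ=\lambda q$, and
\item either $q\in G_M$, or else $\Th^\tau=\Th$ and $f(a)(q^\circ-q)\in G_M$ for all $a\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
First suppose $q$ is a unit. Then $T$ is a monoid, and \ref{I2} is the following equation in $G_M$:
\[
\pa k=\La(\lambda q^\circ-\lambda q)+\pa(fq^\circ-f_\tau q).
\]
By Theorem \ref{thm:H2}, it holds precisely when $\lambda q^\circ=\lambda q$ and $k=fq^\circ-f_\tau q$. In that case, the map $a\mapsto k_a^\circ+k_{a\tau}$ has coboundary $(\Th q-\Th^\tau q^\circ)+(\Th^\tau q^\circ-\Th q)=0$. So \ref{I1} follows from Lemma \ref{lem:form}(iii).

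Now suppose $q$ is a cancellable non-unit, and put $\widehat T=\widehat M\times_\Th^qS$. The cancellable central elements of $T$ are the elements $v=(j,1)$ with $j$ cancellable. They are central units of $\widehat T$, and every element of $\widehat T$ has the form $v^{-1}x$ with $x\in T$. Hence any involution of $T$ extends to $\widehat T$, via $v^{-1}x\mapsto(v^\oa)^{-1}x^\oa$. By the first paragraph, the extension has the stated formula, for an involution ${}^\circ$ of $\widehat M$ satisfying (i).

Such a map preserves $T$ precisely when $M^\circ=M-k_a$ for all $a$, where $k=fq^\circ-f_\tau q$. Suppose this holds. Since $0\in M^\circ$, we have $k_a\in M$. Since $M^\circ$ is a submonoid containing $-k_a$, it contains $-2k_a$, so $-k_a\in M$. Thus the condition is equivalent to having $M^\circ=M$ and $k_a\in G_M$ for all $a$. Every involution of $M$ extends uniquely to $\widehat M$, so it remains to show that $k$ takes values in $G_M$ if and only if (ii) holds.

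If $\Th^\tau=\Th$, then $f_\tau=f$ and $k=f(q^\circ-q)$. It therefore suffices to deduce $\Th^\tau=\Th$ from $k(S)\subseteq G_M$, and we may assume that $N=\sum_{a,b}\Th(a,b)>0$. In the group $G_{\widehat M}/G_M$, condition \ref{I2} reads $\Th^\tau(a,b)q=\Th(a,b)q^\circ$. Summing over $a$ and $b$ gives $Nq=Nq^\circ$, and so $N(\Th^\tau(a,b)-\Th(a,b))q=0$. But $q$ has infinite order in this group, as it is not a unit of $M$.
\end{proof}

\begin{cor}\label{cor:ZN}
Let $\Th$ be a twisting of $S$ of index $\lambda$, and $\tau$ an involution of $S$.
\begin{enumerate}
\item The number of involutions of $\Z\times_\Th^1S$ inducing $\tau$ is two if $\lambda=0$, and one otherwise.
\item The number of involutions of $\N\times_\Th^1S$ inducing $\tau$ is one if $\Th^\tau=\Th$, and zero otherwise.\qed
\end{enumerate}
\end{cor}

Taking $\Th=\Phi$ or $\Psi$ in part (i) recovers the generic cases of \cite[Theorems 6.7 and 7.9]{EA}.

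\subsection{The float-counting and rank-based twistings}\label{subsect:PhiPsi}

In the next two results $M$ and $q$ are arbitrary, and ${}^\circ$ and $\tau$ range over the involutions of $M$ and $S$. The products are monoids, since $\Phi(1,1)=\Psi(1,1)=0$.

\begin{thm}\label{thm:Phi}
The involutions of $M\times_\Phi^qS$ are as follows.
\begin{enumerate}
\item For $\P_n$, $\PP_n$ and $\B_n$: the maps $(i,a)\mapsto(i^\circ,a\tau)$, where $q^\circ=q$.
\item For $\PB_n$ and $\M_n$: the maps $(i,a)\mapsto(i^\circ+\pi(a)x,a\tau)$, where $x\in G_M$, $q^\circ=q=q+x$ and $x^\circ=-x$.
\item For $\TL_n$: the maps $(i,a)\mapsto(i^\circ+\nu(a)x,a\tau)$, where $x\in G_M$ and $q^\circ=q+x=q-x$, and where $x^\circ=x$ if $(S,\tau)$ is exceptional and $x^\circ=-x$ if not.
\end{enumerate}
\end{thm}

\begin{proof}
As $\Phi^\tau=\Phi$, condition \ref{I2} reads $\pa k+\Phi q=\Phi q^\circ$. So $k$ is a $\Phi$-grading, and by Corollary \ref{cor:gr}(i) it equals $0$, $\pi x$ or $\nu x$ in the respective cases.

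In (i), \ref{I2} is equivalent to $q=q^\circ$, since $\Phi$ takes the value $1$. In (ii), evaluating it at $(e_1,e_1)$ and $(t_1,t_1)$ gives $q^\circ=q=q+x$. This suffices, as $0\leq\pa\pi\leq\Phi$. In (iii), Lemma \ref{lem:count}(iii) turns \ref{I2} into
\[
\La(q+x)+(\Phi-\La)(q-x)=\Phi q^\circ.
\]
Evaluating at $(e_1,e_1)$ and $(e_2,e_2)$ shows that this is equivalent to $q+x=q^\circ=q-x$. The conditions on $x^\circ$ express \ref{I1}.
\end{proof}

\begin{thm}\label{thm:Psi}
The involutions of $M\times_\Psi^qS$ are the maps $(i,a)\mapsto(i^\circ+k_a,a\tau)$, where $k=\sum_\varphi\varphi x_\varphi$ is a combination of the basic functions with coefficients in $G_M$, such that
\begin{enumerate}
\item $dq+x_\kappa=dq^\circ$, and $dq+x_\varphi=dq$ for $\varphi\neq\kappa$,
\item $k_a^\circ+k_{a\tau}=0$ for each of the (at most five) test elements $a$.
\end{enumerate}
\end{thm}

\begin{proof}
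Put $p=dq$, and let $H$ be the subgroup $\{x\in G_M:p+x=p\}$. Condition \ref{I2} reads $\pa k+(\pa\kappa)p=(\pa\kappa)p^\circ$. Suppose it holds. Then $k$ is a $\Psi$-grading, and the values of $\pa k$ at pairs with $\pa\kappa=1$ lie in one coset $v+H$, where $p+v=p^\circ$. So $k'=k-\kappa v$ satisfies $\pa k'\in H$ wherever $\pa\kappa\leq1$.

If $y$ is an idempotent with $\kappa(y)=1$, then $\pa\kappa(y,a)\leq1$ and $\pa\kappa(a,y)\leq1$ for all $a$. Modulo $H$, it follows that $k'(y)\equiv0$ and $k'(ya)\equiv k'(a)\equiv k'(ay)$. Since $z$ is a product of such idempotents, we obtain $k'(a)\equiv k'(zaz)=k'(z)\equiv0$. Thus $k'$ is a $\Psi$-grading with values in $H$, and Proposition \ref{prop:grPsi} gives (i).

Conversely, (i) implies that $\pa k-(\pa\kappa)x_\kappa$ has values in $H$ and vanishes wherever $\pa\kappa$ does. This gives \ref{I2}. Finally, $a\mapsto k_a^\circ+k_{a\tau}$ is a $\Psi$-grading, so \ref{I1} is equivalent to (ii).
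\end{proof}

\subsection{Examples}\label{subsect:eg}

\begin{eg}
Any $f:S\to\N$ with $f(1)=0$ and all other values in $\{1,2\}$ gives a twisting $\pa f$. Take $S=\P_n$, and let $f(a)=2$ only for $a=t_1h_1$. No involution fixes this element, since it has an upper block but no lower block. By Corollary \ref{cor:ZN}, $\N\times_{\pa f}^1\P_n$ has no involution, although every involution of $\P_n$ lifts in two ways to $\Z\times_{\pa f}^1\P_n$.
\end{eg}

\begin{eg}\label{eg:wild}
Let $M=G\cup\{\infty\}$ be an abelian group with an absorbing element adjoined, and let $q=\infty$. First take $\Th=\pa f$, where $f$ is the indicator function of $S\setminus\{1\}$. Both sides of \ref{I2} equal $\infty$ unless $a=1$ or $b=1$. So \ref{I2} holds for \emph{every} $k:S\to G$ with $k_1=0$, and only \ref{I1} constrains $k$.

Next take the constant twisting $\Th=1$, so that $(i,a)(j,b)=(\infty,ab)$. Now \emph{every} self-inverse bijection taking each $M\times\{a\}$ to $M\times\{a\tau\}$, and each $(\infty,a)$ to $(\infty,a\tau)$, is an involution. Thus we can drop neither cancellability from Theorem \ref{thm:canc} nor the monoid assumption from Theorem \ref{thm:pure}(iii).
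\end{eg}

\section{Star-regularity and regular-starity}\label{sect:reg}

Despite Example \ref{eg:wild}, the star-regular structures can be listed for all $\Th$, $M$ and $q$. We treat generic diagram monoids in Section \ref{subsect:generic}, and commutative ones in Section \ref{subsect:comm}.

\subsection{The generic case}\label{subsect:generic}

If $\Th=0$, then the product does not depend on $q$, and we may take $q=0$. So the next two theorems cover all possibilities.

\begin{thm}\label{thm:unit}
Let $\Th$ be a twisting of index $\lambda$ of a generic diagram monoid $S$, and let $q\in G_M$. Let ${}^\oa$ be the involution of $T=M\times_\Th^qS$ corresponding to a pair $({}^\circ,\tau)$ with $\lambda q^\circ=\lambda q$, as in Theorem \ref{thm:canc}.
\begin{enumerate}
\item $T$ is $\oa$-regular if and only if $M$ is $\circ$-regular and $S$ is $\tau$-regular.
\item $T$ is a regular $\oa$-monoid if and only if $M$ is a regular $\circ$-monoid, $S$ is a regular $\tau$-monoid, and either $\lambda q=0$ or $S=\B_n$.
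\end{enumerate}
Consequently, $T$ has a star-regular structure if and only if $M$ is regular. It has a regular star-monoid structure if and only if, in addition, $\lambda q=0$ (for $S\neq\B_n$) or $2\lambda q=0$ (for $S=\B_n$).
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{thm:crit}(i). For (ii), write $\Th=\lambda\La+\pa f$ and $w=\lambda q$. The map $(i,a)\mapsto(i+f(a)q,a)$ is an isomorphism $T\to M\times_\La^wS$, which preserves second coordinates and commutes with the action of $M$. We may therefore work in the latter monoid, with the same pair $({}^\circ,\tau)$. There $k=\nu w$ if $(S,\tau)$ is exceptional, and $k=0$ otherwise.

By Theorem \ref{thm:crit}(ii), we may assume that $S$ is a regular $\tau$-monoid and that $i^\circ=-i$, so that $2w=0$. We must decide when $k_a+\La(a,a\tau,a)w=0$ for all $a$. This certainly holds if $w=0$.

For $\tau=\iota$ it reads $(u(a)+\ell(a))w=0$, by \eqref{eq:aa*a}. In $\B_n$ the coefficient is always even. In the other monoids it is odd for the second test element, which forces $w=0$. For $(\TL_3,\rho)$, taking $a=e_1$ gives $k_a=w$ and $\La(e_1,e_2,e_1)=0$, so again $w=0$.

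For the final assertions, take $\tau=\iota$, with $i^\circ=i$ or $i^\circ=-i$ respectively.
\end{proof}

\begin{thm}\label{thm:nonunit}
Let $\Th\neq0$ be a twisting of a generic diagram monoid $S$, let $q\in M\setminus G_M$, and put $T=M\times_\Th^qS$. The involutions ${}^\oa$ for which $T$ is $\oa$-regular are precisely the following, where ${}^\circ$ is an involution for which $M$ is $\circ$-regular, and $\alpha,\beta\in\N$:
\begin{enumerate}
\item $S=\B_n$, $\Th=\alpha\Xi_1$, and $(i,a)^\oa=(i^\circ,a^*)$, where $\alpha q^\circ=\alpha q$;
\item $S\neq\B_n$, $\Th=\alpha\Xi_1+\beta\Xi_2$, and $(i,a)^\oa=\big(i^\circ+(u(a)-\ell(a))x,\ a^*\big)$;
\item $S=\TL_3$, $\Th=\alpha\La+\beta(\Phi-\La)$, and $(i,a)^\oa=(i^\circ+\nu(a)x,\ a\rho)$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, $x$ is any unit with $x^\circ=x$ and $x+\beta q=\alpha q^\circ$. Moreover, $T$ is a regular $\oa$-monoid precisely when $i^\circ=-i$ for all $i$, and $x=0$ where it occurs.
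\end{thm}

\begin{proof}
Suppose $T$ is $\oa$-regular. By Theorem \ref{thm:pure}, $T$ is a monoid and ${}^\oa$ is given by a triple $({}^\circ,\tau,k)$. No positive multiple of $q$ is a unit. So the conditions of Theorem \ref{thm:crit}(i) say that $M$ is $\circ$-regular, $S$ is $\tau$-regular, and $\Th$ is $\tau$-flat. Theorem \ref{thm:flat} leaves exactly the listed possibilities for $(S,\tau,\Th)$. Conversely, for these possibilities $T$ is a monoid, and every solution of \ref{I1} and \ref{I2} gives a star-regular structure. It remains to find the solutions.

In (i) we have $\Th^\iota=\Th$, and \ref{I2} makes $k$ a $\Xi$-grading. So $k=0$ by Corollary \ref{cor:gr}(ii). Since $\Xi_1$ takes the value $1$, \ref{I2} reduces to $\alpha q=\alpha q^\circ$.

Let $(\Gamma_1,\Gamma_2,\delta)$ be $(\Xi_1,\Xi_2,u-\ell)$ in (ii), and $(\La,\Phi-\La,\nu)$ in (iii). In both cases,
\[
\Gamma_1^\tau=\Gamma_2,\qquad\pa\delta=\Gamma_1-\Gamma_2\qquad\text{and}\qquad\delta(a\tau)=-\delta(a).
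\]
By \ref{I2}, $k$ is a $(\Gamma_1+\Gamma_2)$-grading, so Corollary \ref{cor:gr} gives $k=\delta x$ for a unit $x$. As $\delta$ takes the value $1$, \ref{I1} says that $x^\circ=x$. Condition \ref{I2} becomes
\[
\Gamma_1(x+\beta q)+\Gamma_2(-x+\alpha q)=\Gamma_1(\alpha q^\circ)+\Gamma_2(\beta q^\circ).
\]
The pair $(\Gamma_1,\Gamma_2)$ takes the values $(1,0)$ and $(0,1)$. So this is equivalent to $x+\beta q=\alpha q^\circ$ and $-x+\alpha q=\beta q^\circ$, and the second equation follows from the first on applying ${}^\circ$.

The last assertion follows from Theorem \ref{thm:crit}(ii), since $\Th(a,a\tau,a)=0$.
\end{proof}

In particular, $M\times_\Xi^qS$ is star-regular under $(i,a)\mapsto(i,a^*)$, for every regular $M$ and every $q\in M$.

\subsection{The commutative case}\label{subsect:comm}

The remaining diagram monoids are the trivial monoid, the semilattice $\{1,z\}$, and $\B_2=\{1,s_1,z\}$. Each has a zero element $z$.

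\begin{prop}\label{prop:comm}
Let $S$ be a commutative diagram monoid. Every twisting of $S$ has the form $\Th=\pa f$. The product $T=M\times_\Th^qS$ is regular if and only if $M$ is regular and either $q\in G_M$ or $\Th=0$, in which case $T\cong M\times S$. The star-regular structures on $M\times S$ are given by
\[
(i,a)^\oa=(i^\circ,c_ia),
\]
where $M$ is $\circ$-regular, and $i\mapsto c_i$ is a morphism from $M$ to the group of units of $S$ with $c_{i^\circ}=c_i$. The only regular star-monoid structure is $(i,a)\mapsto(-i,a)$.
\end{prop}

\begin{proof}
Since $Sz=\{z\}$, Lemma \ref{lem:form}(ii) gives $\Th=\pa f$. Suppose $T$ is regular. Each $a\in S$ is its own unique inverse, so $\Th(a,a,a)q=2f(a)q$ is a unit for all $a$. Thus $q\in G_M$ or $f=0$. Whenever this holds, $(i,a)\mapsto(i+f(a)q,a)$ is an isomorphism $T\to M\times S$, and $M\times S$ is regular precisely when $M$ is.

An involution of a commutative regular monoid gives a star-regular structure precisely when it fixes all idempotents. Such an involution of $M\times S$ fixes $(0,z)$, so it preserves the ideal $M\times\{z\}$ and induces a star-regular involution ${}^\circ$ of $M$. Multiplying by $(0,z)$ shows that $(i,a)^\oa$ always has first coordinate $i^\circ$. As $S$ has at most one non-idempotent, each $(0,a)$ is fixed. Each maximal subgroup is preserved, so $(i,1)^\oa=(i^\circ,c_i)$ for a unit $c_i$. This gives the formula. It defines an involution precisely under the stated conditions on $c$, and then it fixes all idempotents. The last assertion holds because inverses in $M\times S$ are unique.
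\end{proof}

When $M$ is a group, the idempotents of $M\times S$ form a chain of size at most two, so every involution fixes them. Proposition \ref{prop:comm} then lists all involutions, including the two non-pure ones found in \cite{EA} for $M=\Z$ and $S=\B_2$.

\end{document}
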